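# A short proof of Rush's formula for the Lusztig–Vogan bijection of $GL_n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rush gave a direct algorithm for the Lusztig–Vogan bijection $\gamma$ of $GL_n(\mathbb C)$. His proof uses a second algorithm, Achar's theory of distinguished weight diagrams, and the Parthasarathy–Ranga Rao–Varadarajan (PRV) theorem. We give a proof that uses none of these. We split a dominant weight greedily into chains, and show by two inequalities that Rush's algorithm recovers the chains one at a time. The triangularity that defines $\gamma$ then forces the result.

## 1. Introduction

### 1.1. The bijection

Let $G=GL_n(\mathbb C)$, with diagonal torus $T$, upper triangular Borel subgroup $B$ and nilpotent cone $\mathcal N$. Let $\Lambda^+\subset\mathbb Z^n$ be the set of weakly decreasing sequences, and let $\operatorname{dom}(\xi)\in\Lambda^+$ be the decreasing rearrangement of $\xi\in\mathbb Z^n$. Order $\Lambda^+$ by dominance: $\xi\le\lambda$ if $\xi_1+\dots+\xi_k\le\lambda_1+\dots+\lambda_k$ for all $k$, with equality for $k=n$. Only finitely many dominant weights lie below a given one. We write $[b,d]$ for an interval of integers.

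A *datum* of size $n$ is a multiset
$$M=\{(a_1,\nu_1),\dots,(a_\ell,\nu_\ell)\}$$
of pairs of integers with $a_r\ge1$ and $\sum a_r=n$. Let $\Omega$ be the set of data of size $n$. It parametrizes the pairs (nilpotent orbit, irreducible representation of the centralizer) as follows.

Label the standard basis of $\mathbb C^n$ as $v_{rj}$, with $1\le r\le\ell$ and $1\le j\le a_r$, ordered first by $j$ and then by $r$. Define a nilpotent matrix $N$ by $Nv_{r1}=0$ and $Nv_{rj}=v_{r,j-1}$ for $j>1$. Let $\mathcal O_M$ be its orbit. The centralizer $G_N$ is the semidirect product of its unipotent radical and
$$H=\prod_k GL_{m_k},\qquad m_k=\#\{r:a_r=k\}.$$
Here $GL_{m_k}$ acts in the standard way on $\operatorname{span}\{v_{rj}:a_r=k\}$ for each $j\le k$ [J1, §3.8]. Let $V_M$ be the irreducible representation of $H$, and hence of $G_N$, whose highest weight on $GL_{m_k}$ consists of the $\nu_r$ with $a_r=k$, in decreasing order. Renumbering the pairs of $M$ changes these objects only by conjugation.

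Write $K^G(Z)$ for the Grothendieck group of $G$-equivariant coherent sheaves on $Z$, and put $K=K^G(\mathcal N)$. We need two kinds of classes in $K$.

* $IC_M$ is the class of the coherent intersection cohomology complex of $(\mathcal O_M,V_M)$. This complex is supported on $\overline{\mathcal O}_M$. Away from the boundary of $\mathcal O_M$, it is a shift of the vector bundle $G\times_{G_N}V_M$ on $\mathcal O_M$.
* Let $P\supseteq B$ be a parabolic subgroup with nilradical $\mathfrak u_P$, and let $E$ be a finite-dimensional $P$-module. Pull the bundle $G\times_PE$ back to $T^*(G/P)=G\times_P\mathfrak u_P$, and take its derived direct image under the proper map $\pi_P:(g,u)\mapsto gug^{-1}$ to $\mathcal N$. Call the resulting class $A^P(E)$. It is additive in $E$. For $\xi\in\mathbb Z^n$ put $A_\xi=A^B(\mathbb C_\xi)$.

The following theorem defines the Lusztig–Vogan bijection. We state it as in [R, Theorem 1.1].

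**Theorem (Bezrukavnikov [B]).** *The group $K$ is free abelian, and both $\{IC_M\}_{M\in\Omega}$ and $\{A_\lambda\}_{\lambda\in\Lambda^+}$ are bases of it. There is a unique bijection $\gamma:\Omega\to\Lambda^+$ such that*
$$IC_M\in\operatorname{span}\{A_\lambda:\lambda\in\Lambda^+,\ \lambda\le\gamma(M)\}\qquad\text{for all }M\in\Omega.$$

### 1.2. Rush's algorithm

Given a datum $M$ and $r\in S\subseteq[1,\ell]$, define the *score*
$$c(r,S)=\left\lceil\frac1{a_r}\Big(\nu_r+\sum_{q\in S\setminus\{r\}}\min(a_q,a_r)-\sum_{q\notin S}\min(a_q,a_r)\Big)\right\rceil .$$

One *round* of the algorithm starts with $S_1=[1,\ell]$ and $\iota_0=+\infty$. For $i=1,\dots,\ell$, it chooses $r_i\in S_i$ with $c(r_i,S_i)$ maximal, and sets
$$\iota_i=\min\big(\iota_{i-1},\ c(r_i,S_i)-(\ell+1-2i)\big),\qquad S_{i+1}=S_i\setminus\{r_i\}.$$
The round outputs $(\iota_1,\dots,\iota_\ell)$ and leaves the *residual datum*
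$$\{(a_{r_i}-1,\ \nu_{r_i}-\iota_i):a_{r_i}>1\}.$$
Rounds are repeated on the residual datum until it is empty. The concatenation of their outputs is $\mathfrak A(M)\in\mathbb Z^n$.

This is the algorithm of [R, §2.2]. There $M$ is written $(\alpha,\nu)$, the score is the candidate ceiling $\mathcal C_{-1}$, $r_i$ is $\sigma^{-1}(i)$ for $\sigma=\mathcal R_{-1}(\alpha,\nu)$, and $\iota=\mathcal U_{-1}(\alpha,\nu,\sigma)$. Rush prescribes a rule for breaking ties between equal scores. We allow any choice.

Put $h_j=\#\{r:a_r\ge j\}$, and let $L=\prod_jGL_{h_j}\subseteq G$ be block diagonal. Then $H\subseteq L$. The sum $2\rho_L$ of the positive roots of $L$ is the concatenation of the sequences $(h_j-1,h_j-3,\dots,1-h_j)$.

**Theorem 1.** *For every $M\in\Omega$, and however ties are broken,*
$$\gamma(M)=\operatorname{dom}\big(\mathfrak A(M)+2\rho_L\big).$$

With Rush's tie-breaking rule, this is his main theorem [R, Theorem 1.6].

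### 1.3. Previous work and what is new

The bijection was conjectured by Lusztig and by Vogan, and established by Bezrukavnikov. Achar [A1, A2, A3] gave algorithms for $\gamma$ and $\gamma^{-1}$ in the case of $GL_n$. His algorithm for $\gamma$ modifies a weight diagram by local moves until it is "distinguished", with progress measured by a six-part monovariant. Rush replaced this by the direct algorithm above. Kim and Pylyavskyy [KP], building on Achar and Rush, later computed $\gamma$ by the affine matrix-ball construction.

The only earlier proof of Theorem 1 that we know is Rush's. It has four ingredients:

1. a second, branching algorithm that alternates ceilings and floors [R, §4];
2. a long case analysis showing that its output is distinguished [R, §5];
3. Achar's theorems that distinguished diagrams are unique, minimize a norm, and compute $\gamma$ [A2, 8.8–8.10];
4. the PRV theorem on tensor products [K], used in [R, §3].

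The proof below removes all four. We write down a map $\delta:\Lambda^+\to\Omega$ and prove two things:

* Rush's formula sends $\delta(\lambda)$ to $\lambda$. In particular, $\delta$ is injective.
* $\gamma(\delta(\lambda))\le\lambda$.

Together these force $\gamma\circ\delta=\mathrm{id}$. So we analyse the algorithm only on the inputs $\delta(\lambda)$, where we know the answer in advance. That every input has this form is then automatic.

The new steps are Proposition 2, which is the whole combinatorial content, and the use of $\delta$ to replace the PRV theorem by a single highest weight vector. The proof also shows that tie-breaking is irrelevant.

Several ideas are borrowed. Weight diagrams, the upper bound of Section 4, and the use of triangularity to identify $\gamma$ are due to Achar [A2]. The map $\delta$ is a variant of his inverse algorithm. He extracts chains alternately from the top and from the bottom, whereas we always start from the top, which is what makes $\delta$ match Rush's algorithm round by round. The same greedy decomposition into chains occurs in Conca's work on Hankel matrices [C].

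We prove everything we need from these sources. Besides the facts recalled in §1.1, we quote only the Weyl denominator formula, the Borel–Weil–Bott theorem, and basic properties of equivariant $K$-groups.

## 2. The greedy diagram of a weight

Regard a dominant weight $\lambda$ as a multiset of integers. Its *leading chain* $t_1>\dots>t_\ell$ is defined as follows. Take $t_1=\max\lambda$. As long as possible, let $t_{r+1}$ be the largest element of $\lambda$ that is at most $t_r-2$. By construction, every element of $\lambda$ lies in exactly one of the disjoint pairs $\{t_r,t_r-1\}$.

We arrange the elements of $\lambda$ in a diagram $Y(\lambda)$ with $\ell$ left-justified rows, by recursion on the size of $\lambda$. The empty multiset has the empty diagram. Otherwise:

1. Write $t_1,\dots,t_\ell$ down the first column.
2. Remove one copy of each $t_r$ from $\lambda$, and call what remains $\lambda'$.
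3. Append each row of $Y(\lambda')$ to the unique $t_r$ such that the row begins with $t_r$ or $t_r-1$.

The first entries of successive rows of $Y(\lambda')$ drop by at least $2$. Hence distinct rows are appended to distinct $t_r$, and their order is preserved.

Let row $r$ of $Y(\lambda)$ have length $a_r$ and entries $y_{r1},\dots,y_{ra_r}$. The lengths need not be monotone, so a column may have gaps. The construction gives:

* **(Y1)** $y_{qj}\ge y_{rj}+2$ whenever $q<r$ and both entries exist.
* **(Y2)** $y_{r,j+1}\in\{y_{rj},\,y_{rj}-1\}$ for $j<a_r$.
* **(Y3)** Every entry lies in one of the pairs $\{t_r,t_r-1\}$.

For a set $S$ of rows, put $n_j(S)=\#\{q\in S:a_q\ge j\}$. Write $n_j[b,d]$ for $n_j([b,d])$. Define a second diagram $X(\lambda)=(x_{rj})$ of the same shape, and a datum $\delta(\lambda)$, by
$$x_{rj}=y_{rj}+n_j[1,r-1]-n_j[r+1,\ell],\qquad \nu_r=\sum_{j=1}^{a_r}x_{rj},\qquad \delta(\lambda)=\{(a_r,\nu_r)\}_{r=1}^{\ell}.$$

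Thus $X(\lambda)$ is obtained by subtracting $(h_j-1,h_j-3,\dots,1-h_j)$ from column $j$ of $Y(\lambda)$. By (Y1), the columns of $X(\lambda)$ are weakly decreasing. Their concatenation $\mu(\lambda)$ is therefore a dominant weight of the group $L$ attached to $\delta(\lambda)$, and
$$\operatorname{dom}\big(\mu(\lambda)+2\rho_L\big)=\lambda. \tag{1}$$
Deleting the first column of $X(\lambda)$, and then any empty rows, leaves $X(\lambda')$.

**Example.** For $\lambda=(8,7,6,6,5,4,3,3,2,2,0)$,
$$Y(\lambda)=\begin{array}{cccc}8&7&6&\\6&5&&\\4&3&3&2\\2&&&\\0&&&\end{array}\qquad\qquad X(\lambda)=\begin{array}{cccc}4&5&5&\\4&5&&\\4&5&4&2\\4&&&\\4&&&\end{array}$$
So $\delta(\lambda)=\{(3,14),(2,9),(4,15),(1,4),(1,4)\}$, which is the running example of [R].

## 3. The algorithm reads off the columns

**Proposition 2.** *However ties are broken, one round applied to $\delta(\lambda)$ outputs the first column of $X(\lambda)$ and leaves the residual datum $\delta(\lambda')$. Consequently $\mathfrak A(\delta(\lambda))=\mu(\lambda)$.*

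*Proof.* Since ties may be broken arbitrarily, the numbering of the pairs is immaterial. We number them as the rows of $Y(\lambda)$.

For any set $Q$ of rows, $\sum_{q\in Q}\min(a_q,a_r)=\sum_{j\le a_r}n_j(Q)$. Substituting the definition of $\nu_r$ in the score therefore gives, for $r\in S$,
$$c(r,S)=\left\lceil\frac{z_1+\dots+z_{a_r}}{a_r}\right\rceil,\qquad z_j=y_{rj}+2n_j(S)-2n_j[r,\ell]. \tag{2}$$

Call a maximal interval of rows along which $t_r$ drops in steps of exactly $2$ a *block*. Between consecutive blocks it drops by at least $3$.

Let $[b,d]$ be a block. By (Y3), the number $t_d-2$ is not an entry of the diagram. By (Y2), no row can skip over it. So all entries in the rows of the block lie in $[t_d-1,t_b]$. Together with (Y1), this gives
$$t_d-1+2n_j[r+1,d]\ \le\ y_{rj}\ \le\ t_b-2n_j[b,r-1]\qquad(r\in[b,d],\ j\le a_r). \tag{3}$$
Each half of (3) bounds a score.

*Upper bound.* Let $r\in S\cap[b,d]$. By (2) and (3),
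$$z_j\le t_b+2n_j(S)-2n_j[b,\ell]\le t_b+2\,|S\cap[1,b-1]|$$
for all $j\le a_r$. Hence
$$c(r,S)\le t_b+2\,|S\cap[1,b-1]|. \tag{4}$$

*Lower bound.* Let $S=R\cup[d+1,\ell]$ with $\varnothing\ne R\subseteq[b,d]$, and let $r$ be a **shortest** row in $R$. For $j\le a_r$ we have $n_j(R)=|R|$, so
$$z_j=y_{rj}-2n_j[r+1,d]+2(|R|-1).$$
By (3), $y_{rj}-2n_j[r+1,d]\ge t_d-1$. For $j=1$ this inequality is strict, since its left side is $t_r-2(d-r)=t_d$. So the average of the $z_j$ exceeds $t_d-1+2(|R|-1)$, and rounding up gives
$$c(r,S)\ge t_d+2(|R|-1). \tag{5}$$

*Running the round.* Put $\eta_i=\iota_i+\ell+1-2i$, so that $\eta_0=+\infty$ and
$$\eta_i=\min\big(\eta_{i-1}-2,\ c(r_i,S_i)\big).$$
We show by induction on $i$ that *$r_i$ lies in the same block as $i$, and $\eta_i=t_i$.*

Let $[b,d]$ be the block containing $i$. By the induction hypothesis, $S_i=R\cup[d+1,\ell]$ with $R\subseteq[b,d]$ and $|R|=d-i+1$. Since $r_i$ has maximal score, (5) gives
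$$c(r_i,S_i)\ge t_d+2(d-i)=t_i.$$
If $r$ lies in a later block $[b',d']$, then (4), applied to that block, gives
$$c(r,S_i)\le t_{b'}+2(b'-i)<t_i.$$
The last inequality is strict because $t_d-t_{d+1}\ge3$. Hence $r_i\in[b,d]$.

If $i>b$, then $\eta_{i-1}-2=t_i$, so $\eta_i=t_i$. If $i=b$, then (4) shows that $c(r_i,S_i)=t_i$, while $\eta_{i-1}-2\ge t_i$. So again $\eta_i=t_i$, which completes the induction.

It follows that $\iota_i=t_i-(\ell+1-2i)=x_{i1}$. This number is constant as $i$ runs over a block, so also $\iota_i=x_{r_i1}$. The residual datum is therefore
$$\{(a_r-1,\ \nu_r-x_{r1}):a_r>1\}=\delta(\lambda').$$
The last assertion of the proposition follows by induction on the size of $\lambda$. ∎

## 4. An upper bound for $\gamma$

The material in this section is known; see [A2, §2]. We include proofs to keep the paper self-contained.

For a parabolic subgroup $P\supseteq B$ with Levi factor $L\supseteq T$, let $W_L$ be the Weyl group of $L$, and let $\rho_L$ be half the sum of its positive roots. For an $L$-dominant weight $\mu$, let $E^\mu$ be the irreducible $L$-module of highest weight $\mu$, regarded also as a $P$-module.

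**Lemma 3.**

(a) *If $\mu$ is $L$-dominant, then $A^P(E^\mu)=\pm\sum_{w\in W_L}\operatorname{sgn}(w)\,A_{\mu+\rho_L+w\rho_L}$.*

(b) *$A_\xi=A_{\operatorname{dom}(\xi)}$ for all $\xi\in\mathbb Z^n$.*

*Proof.* Let $\chi(\xi)=\sum_i(-1)^iH^i(P/B,\,P\times_B\mathbb C_\xi)$, a virtual $P$-module. We push the line bundle of weight $\xi$ on $G\times_B\mathfrak u_P$ forward to $\mathcal N$ in two ways.

Going through $G\times_P\mathfrak u_P$ gives $A^P(\chi(\xi))$, by flat base change. Alternatively, $G\times_B\mathfrak u_P$ is a subbundle of $G\times_B\mathfrak u_B$. The terms of its Koszul resolution come from the $B$-modules $\bigwedge^i(\mathfrak u_B/\mathfrak u_P)^*$. By the Weyl denominator formula, their alternating character is
$$\prod_\beta(1-e^{-\beta})=\sum_{w\in W_L}\operatorname{sgn}(w)\,e^{w\rho_L-\rho_L},$$
where $\beta$ runs over the positive roots of $L$. Hence
$$A^P(\chi(\xi))=\sum_{w\in W_L}\operatorname{sgn}(w)\,A_{\xi-\rho_L+w\rho_L}. \tag{6}$$

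In our convention the roots of $B$ are positive. The Borel–Weil–Bott theorem [J2, II.5] then says that
$$\chi(\mu+2\rho_L)=\pm E^\mu\qquad\text{and}\qquad\chi(s\xi+\beta)=-\chi(\xi),$$
where $s$ is the reflection in a simple root $\beta$ of $L$. The first identity and (6) give (a).

For (b), let $\beta$ be any simple root of $G$, and choose $P$ so that $\beta$ is the only positive root of $L$. The second identity and (6) give
$$A_{s\xi+\beta}-A_{s\xi}=A_{\xi-\beta}-A_\xi.$$
So $D(\xi)=A_\xi-A_{s\xi}$ satisfies $D(\xi)=D(\xi-\beta)$ for all $\xi$. Since $s\xi\in\xi+\mathbb Z\beta$, we get $D(\xi)=D(s\xi)=-D(\xi)$. As $K$ is free, $D(\xi)=0$. The simple reflections generate all permutations, so (b) follows. ∎

**Proposition 4.** *Let $M\in\Omega$, with $H\subseteq L$ as in Section 1, and let $\mu$ be $L$-dominant. If $V_M$ occurs in $E^\mu|_H$, then $\gamma(M)\le\operatorname{dom}(\mu+2\rho_L)$.*

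*Proof.* Put $\lambda=\operatorname{dom}(\mu+2\rho_L)$. Let $P$ be the stabilizer of the flag $(\ker N^j)_j$. It contains $B$ and $G_N$, and its Levi factor is $L$. We expand $A^P(E^\mu)$ in the basis $\{IC_{M'}\}$.

*Step 1: only terms with $\gamma(M')\le\lambda$ occur.* Within each factor of $L$, both $\mu+\rho_L$ and $\rho_L$ are decreasing. So within each factor, the sum of any $k$ coordinates of $\mu+\rho_L+w\rho_L$ is at most the sum of the first $k$ coordinates of $\mu+2\rho_L$. The totals agree. Hence $\operatorname{dom}(\mu+\rho_L+w\rho_L)\le\lambda$ for all $w\in W_L$.

By Lemma 3, $A^P(E^\mu)$ lies in the span of the $A_\xi$ with $\xi\in\Lambda^+$ and $\xi\le\lambda$. This span has finite rank. By the definition of $\gamma$, it contains the linearly independent classes $IC_{M'}$ with $\gamma(M')\le\lambda$, and their number equals its rank. So they span it over $\mathbb Q$, which proves the claim.

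*Step 2: the term $IC_M$ occurs.* The variety $G\times_P\mathfrak u_P$ consists of the pairs $(u,F_\bullet)$ in which $F_\bullet$ is a flag with $\dim F_j=\dim\ker N^j$ and $uF_j\subseteq F_{j-1}$. For such a pair, $F_j\subseteq\ker u^j$. So $\pi_P$ maps into the closed subvariety
$$Z=\{u\in\mathcal N:\dim\ker u^j\ge\dim\ker N^j\text{ for all }j\}.$$
The orbit $\mathcal O=\mathcal O_M$ is the open subset of $Z$ on which equality holds for all $j$. Over it, $\pi_P$ is an isomorphism, with inverse $u\mapsto(u,(\ker u^j)_j)$.

Now $K^G(\mathcal O)$ is the representation group of $G_N$, or equivalently of $H$. The class $A^P(E^\mu)$ comes from a class in $K^G(Z)$ whose restriction to $\mathcal O$ is
$$E^\mu|_H=\sum_{\mathcal O_{M'}=\mathcal O}[E^\mu:V_{M'}]\,V_{M'}.$$
Likewise, each $IC_{M'}$ with $\mathcal O_{M'}=\mathcal O$ comes from a class in $K^G(Z)$ that restricts to $\pm V_{M'}$: filter its cohomology sheaves by powers of the ideal of $Z$. The localization sequence
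$$K^G(Z\setminus\mathcal O)\to K^G(Z)\to K^G(\mathcal O)\to0$$
is exact [CG, §5.2]. Therefore the difference
$$A^P(E^\mu)-\sum_{\mathcal O_{M'}=\mathcal O}\pm[E^\mu:V_{M'}]\,IC_{M'}$$
comes from $K^G(Z\setminus\mathcal O)$. Removing one open orbit at a time in the same way, we see that this difference is a combination of $IC$ classes of orbits in $Z\setminus\mathcal O$. So the coefficient of $IC_M$ in $A^P(E^\mu)$ is $\pm[E^\mu:V_M]\ne0$.

The two steps give $\gamma(M)\le\lambda$. ∎

## 5. Proof of Theorem 1

Let $\lambda\in\Lambda^+$. Put $M=\delta(\lambda)$, with its pairs numbered as the rows of $X(\lambda)$, and put $\mu=\mu(\lambda)$. The coordinate of $\mu$ at the basis vector $v_{rj}$ is $x_{rj}$.

The upper triangular subgroup of $H=\prod_kGL_{m_k}$ lies in $B\cap L$. So a highest weight vector of $E^\mu$ is also a highest weight vector for $H$. A diagonal element $(\tau_1,\dots,\tau_\ell)$ of $H$ multiplies $v_{rj}$ by $\tau_r$. It therefore multiplies the highest weight vector by
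$$\prod_{r,j}\tau_r^{x_{rj}}=\prod_r\tau_r^{\nu_r}.$$
Hence this vector generates a copy of $V_M$. Proposition 4 and (1) give
$$\gamma(\delta(\lambda))\le\lambda. \tag{7}$$

By Proposition 2 and (1),
$$\operatorname{dom}\big(\mathfrak A(\delta(\lambda))+2\rho_L\big)=\lambda. \tag{8}$$
The left side depends only on $\delta(\lambda)$. So $\delta$ is injective, and hence so is $\gamma\circ\delta$.

We show that $\gamma(\delta(\lambda))=\lambda$, by induction on the number of dominant weights below $\lambda$. If this fails, then $\xi=\gamma(\delta(\lambda))<\lambda$ by (7). The induction hypothesis gives $\gamma(\delta(\xi))=\xi=\gamma(\delta(\lambda))$, which contradicts injectivity.

Since $\gamma$ is a bijection, $\delta=\gamma^{-1}$. Thus every $M\in\Omega$ equals $\delta(\lambda)$ for $\lambda=\gamma(M)$, and (8) becomes
$$\operatorname{dom}\big(\mathfrak A(M)+2\rho_L\big)=\gamma(M).\qquad\blacksquare$$

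Rush derives the theorem from a minimality property of $\mathfrak A(M)$. That property now follows as a consequence.

**Corollary 5.** *The weight $\mathfrak A(M)$ does not depend on how ties are broken. Among the $L$-dominant weights $\mu$ such that $V_M$ occurs in $E^\mu|_H$, it minimizes $\operatorname{dom}(\mu+2\rho_L)$ in the dominance order, and it minimizes $\|\mu+2\rho_L\|$.*

*Proof.* Since $M=\delta(\gamma(M))$, Proposition 2 gives $\mathfrak A(M)=\mu(\gamma(M))$. We saw above that $V_M$ occurs in the corresponding $L$-module. This does not depend on the numbering of the pairs, since renumbering conjugates $H$ inside $L$. Minimality in the dominance order follows from Proposition 4 and Theorem 1. Finally, dominant weights $\xi\le\lambda$ satisfy $\|\lambda\|^2-\|\xi\|^2=\langle\lambda-\xi,\lambda+\xi\rangle\ge0$. ∎

## References

[A1] P. N. Achar, *Equivariant coherent sheaves on the nilpotent cone for complex reductive Lie groups*, Ph.D. thesis, MIT, 2001.

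[A2] P. N. Achar, On the equivariant $K$-theory of the nilpotent cone in the general linear group, *Represent. Theory* 8 (2004), 180–211.

[A3] P. N. Achar, Corrections to "On the equivariant $K$-theory of the nilpotent cone in the general linear group", *Represent. Theory* 20 (2016), 414–418.

[B] R. Bezrukavnikov, Quasi-exceptional sets and equivariant coherent sheaves on the nilpotent cone, *Represent. Theory* 7 (2003), 1–18.

[C] A. Conca, Straightening law and powers of determinantal ideals of Hankel matrices, *Adv. Math.* 138 (1998), 263–292.

[CG] N. Chriss and V. Ginzburg, *Representation Theory and Complex Geometry*, Birkhäuser, 1997.

[J1] J. C. Jantzen, Nilpotent orbits in representation theory, in *Lie Theory: Lie Algebras and Representations*, Birkhäuser, 2004, 1–211.

[J2] J. C. Jantzen, *Representations of Algebraic Groups*, 2nd ed., Amer. Math. Soc., 2003.

[K] S. Kumar, Proof of the Parthasarathy–Ranga Rao–Varadarajan conjecture, *Invent. Math.* 93 (1988), 117–130.

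[KP] D. Kim and P. Pylyavskyy, Asymptotic Hecke algebras and Lusztig–Vogan bijection via affine matrix-ball construction, arXiv:1902.06668.

[R] D. B. Rush, Computing the Lusztig–Vogan bijection, arXiv:1711.00148.
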